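\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[The subelliptic $p$-Poisson limit]{A short proof of the limit theorem for the $p$-Poisson equation in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capogna, Giovannardi, Pinamonti and Verzellesi proved that, for H\"ormander vector fields, limits as $p\to\infty$ of solutions to the $p$-Poisson equation solve the eikonal equation where the source is positive and are $\infty$-harmonic off its support. We give a short, self-contained proof, with the same hypotheses and the same intrinsic test functions. The limit equations follow from ordinary mollification and one convexity inequality. The same inequality gives the companion theorem on absolutely minimizing Lipschitz extensions.
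\end{abstract}

\maketitle

\section{Introduction}

Aronsson \cite{A} found the $\infty$-Laplacian by letting $p\to\infty$ formally in the $p$-Laplace equation. Bhattacharya, DiBenedetto and Manfredi \cite{BDM} justified this limit by means of viscosity solutions, and showed that a positive source turns the limit equation into the eikonal equation. Capogna, Giovannardi, Pinamonti and Verzellesi \cite{CGPV} carried both results over to Carnot-Carath\'eodory spaces. This paper gives a simpler proof of their two theorems.

Let $\Om\subset\R^n$ be a bounded domain, with no assumption on its boundary. Let $X=(X_1,\dots,X_m)$ be smooth vector fields on a neighborhood of $\overline\Om$ which, together with their iterated brackets, span $\R^n$ at each point (H\"ormander's condition). We write $u_p$ for the weak solution of
\begin{equation}\label{P}
-\diver_X(|Xu_p|^{p-2}Xu_p)=f\quad\text{in }\Om,\qquad u_p-g\in W^{1,p}_{X,0}(\Om),
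\end{equation}
and we set $\Delta_{X,\infty}u=\sum_{i,j}X_iX_ju\,X_iu\,X_ju$. The remaining definitions are in Section \ref{prelim}. The first theorem concerns the homogeneous equation.

\begin{thm}[{\cite[Theorem 1.1]{CGPV}}]\label{T1}
Let $f=0$, $g\in W^{1,\infty}_X(\Om)$ and $p_k\to\infty$. Along a subsequence, $u_{p_k}$ converges uniformly on $\Om$, and weakly in $W^{1,q}_X(\Om)$ for all $q\in(1,\infty)$, to some $u_\infty\in W^{1,\infty}_X(\Om)\cap C(\Om)$. The limit has these properties:
\begin{enumerate}
\item $\|Xu_\infty\|_\infty\le\|Xg\|_\infty$;
\item $u_\infty-g\in W^{1,q}_{X,0}(\Om)$ whenever $1\le q<\infty$;
\item $u_\infty-g\in C^{0,\alpha}_X(\Om)\cap C_0(\overline\Om)$ whenever $0\le\alpha<1$;
\item when $g$ is continuous on $\overline\Om$, so is $u_\infty$, and the two agree on $\partial\Om$;
\item $-\Delta_{X,\infty}u_\infty=0$ in $\Om$ in the viscosity sense;
\item $u_\infty$ is an absolutely minimizing Lipschitz extension (AMLE).
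\end{enumerate}
\end{thm}

Bieske \cite{B} had treated the Heisenberg group. As explained in \cite{CGPV}, another route to Theorem \ref{T1}, with Euclidean test functions, combines \cite{JS,DMV,W}. The main theorem concerns a non-negative source, and its Euclidean case is in \cite{BDM}.

\begin{thm}[{\cite[Theorem 1.2]{CGPV}}]\label{T2}
Let $g=0$, $0\le f\in L^\infty(\Om)\cap C(\Om)$ and $p_k\to\infty$. Along a subsequence, $u_{p_k}$ converges uniformly on $\overline\Om$, and weakly in $W^{1,q}_X(\Om)$ for all $q\in(1,\infty)$, to some $u_\infty\in\Lip(\Om,d_\Om)\cap C_0(\overline\Om)$. In the viscosity sense,
\begin{equation}\label{limit}
\begin{cases}
-\Delta_{X,\infty}u_\infty=0&\text{in }\Om\setminus\overline{\{f>0\}},\\
|Xu_\infty|=1&\text{in }\{f>0\}.
\end{cases}
\end{equation}
\end{thm}

The only earlier proof of Theorem \ref{T2} that we know is the one in \cite{CGPV}. Its main difficulty is that test functions lie in $C^1_X$ or $C^2_X$, and need not be differentiable in the Euclidean sense. We simplify each of its three parts.

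\emph{The inequality $|Xu_\infty|\le1$.} To pass from the almost everywhere inequality to the viscosity inequality, \cite[Sections 2.2, 2.3 and 3]{CGPV} develops a notion of $X$-differential and horizontal jets, compares them with the subgradients of \cite{PVW}, and lifts the vector fields to make them independent. We mollify the difference of $u_\infty$ and the test function, and use that a smooth function has zero gradient at a maximum (Proposition \ref{ae}).

\emph{The other three inequalities in \eqref{limit}.} In \cite{CGPV} a comparison principle shows that $u_p$ is a viscosity solution of \eqref{P}. One then passes to the limit at moving contact points, after a reduction from $C^1_X$ to $C^2_X$ test functions. We omit all these steps. We raise a test function for $u_\infty$ by a constant and compare its energy with that of $u_p$ (Lemma \ref{key}). The same lemma gives the AMLE property, with no auxiliary Dirichlet problems.

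\emph{Compactness.} Testing \eqref{P} with $u_p$ replaces the dual variational principles and the monotonicity of the energies used in \cite[Section 6.1]{CGPV}.

The tools are classical, and our contribution is to show that they suffice. The commutator estimate for mollifiers is due to Friedrichs \cite{F}; for its consequences in this setting see \cite{FSSC,GN}. Mollifying an almost everywhere subsolution is the standard Euclidean argument \cite[Chapter II]{BCD}. Wang \cite[Section 2]{W} used it for H\"ormander vector fields with Euclidean test functions, and Soravia \cite{S} studied the same question for convex Hamiltonians. Proposition \ref{ae} adds only that the test function can be mollified at the same time. The truncation in Lemma \ref{key} is the one commonly used, at fixed $p$, to show that weak solutions are viscosity solutions; see \cite{L}.

\begin{rem}
H\"ormander's condition enters the proof of Theorem \ref{T2} only through a standard Morrey inequality, which gives equicontinuity. We include an elementary proof of that inequality. The argument therefore does not depend, even indirectly, on the doubling property, the Poincar\'e inequality on metric balls, or the lifting theorem.
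\end{rem}

Section \ref{prelim} collects definitions and standard facts. Section \ref{sae} treats almost everywhere gradient bounds. Section \ref{spp} contains the energy estimates and their consequences for the limit. Theorems \ref{T1} and \ref{T2} are deduced in Sections \ref{shom} and \ref{snon}, and the Appendix proves the Morrey inequality.

\section{Preliminaries}\label{prelim}

Throughout, $U$ is an open subset of $\Om$, all balls are Euclidean, and $C_0(\overline\Om)$ consists of the functions in $C(\overline\Om)$ equal to zero on $\partial\Om$. We use the normalized norms $\|h\|_q=(|\Om|^{-1}\int_\Om|h|^q)^{1/q}$, which increase to $\|h\|_\infty$ as $q\to\infty$.

\subsection{Carnot-Carath\'eodory Spaces}
Write $X_j=\langle c_j,\nabla\rangle$. The horizontal gradient $Xw=(X_1w,\dots,X_mw)$ is taken in distributions:
\begin{equation}\label{dist}
\int\zeta\,X_jw=-\int w\diver(\zeta c_j),\qquad\zeta\in C_c^\infty(U).
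\end{equation}
For an $\R^m$-valued function $\Theta$ we put $\diver_X\Theta=\sum_j(X_j\Theta_j+\Theta_j\diver c_j)$. A function is in $C^k_X(U)$ if it is continuous together with its iterated $X$-derivatives of order at most $k$. It is in $W^{1,q}_X(U)$ if it and its horizontal gradient are in $L^q(U)$. The closure of $C^\infty_c(\Om)$ in $W^{1,q}_X(\Om)$ is $W^{1,q}_{X,0}(\Om)$. For $1<q<\infty$ this space is reflexive, since $w\mapsto(w,Xw)$ identifies it with a closed subspace of $L^q(\Om)^{m+1}$. The equation in \eqref{P} means that
\begin{equation}\label{weak}
\int_\Om|Xu_p|^{p-2}\langle Xu_p,X\psi\rangle=\int_\Om f\psi\qquad\text{for all }\psi\in W^{1,p}_{X,0}(\Om).
\end{equation}

An absolutely continuous curve $\gamma:[0,T]\to\Om$ is \emph{sub-unit} if $\dot\gamma=\sum_ja_jc_j(\gamma)$ a.e., with $a$ measurable and $|a|\le1$. The distance $d_\Om(x,y)$ is the infimum of $T$ over such curves from $x$ to $y$. The Lipschitz and H\"older classes for $d_\Om$ are denoted by $\Lip(\Om,d_\Om)$ and $C^{0,\alpha}_X(\Om)$.

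\subsection{Mollification}
Let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)\ge0$ be a standard mollifier supported in $B_\delta(0)$, and let $w^\delta=w*\rho_\delta$. We write $\osc$ for the essential oscillation.

\begin{lem}[Friedrichs]\label{fr}
Let $w\in L^\infty_{loc}(U)$ with $Xw\in L^1_{loc}(U)$. If $B_\delta(x)\Subset U$, then
\[
|X(w^\delta)(x)-(Xw)^\delta(x)|\le C\osc_{B_\delta(x)}w,
\]
where $C$ depends only on $X$, $\Om$ and $\rho$. In particular, for continuous $w$,
\begin{equation}\label{comm}
X(w^\delta)-(Xw)^\delta\to0\quad\text{locally uniformly in $U$ as }\delta\to0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dist}, the difference $X_j(w^\delta)(x)-(X_jw)^\delta(x)$ equals
\[
\int_{B_\delta(x)}w(y)\Big[\langle c_j(x)-c_j(y),\nabla\rho_\delta(x-y)\rangle+\rho_\delta(x-y)\diver c_j(y)\Big]\,dy.
\]
The bracket is bounded by $C\delta^{-n}$, and the difference does not change when a constant is subtracted from $w$.
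\end{proof}

The usual rules of calculus follow.

\begin{cor}\label{calc}
Let $1\le q<\infty$ and $w,w_1,\dots,w_N\in C(U)\cap W^{1,q}_{X,loc}(U)$.
\begin{itemize}
\item[(a)] If $w$ has compact support in $U$, then its extension by zero is in $W^{1,q}_{X,0}(\Om)$, and $\int\langle\Theta,Xw\rangle=-\int w\diver_X\Theta$ for all $\Theta\in C^1_X(U,\R^m)$.
\item[(b)] For $F\in C^1(\R^N)$ we have $X(F(w_1,\dots,w_N))=\sum_i\partial_iF(w_1,\dots,w_N)Xw_i$. Also $X(w^+)=\mathbf 1_{\{w>0\}}Xw$, and $Xw=0$ a.e.\ on $\{w=0\}$.
\item[(c)] If $|Xw|\le L$ a.e., then $|w(\gamma(T))-w(\gamma(0))|\le LT$ for each sub-unit curve $\gamma:[0,T]\to U$.
\end{itemize}
\end{cor}

\begin{proof}
We have $w^\delta\to w$ locally uniformly and, by \eqref{comm}, $X(w^\delta)\to Xw$ in $L^q_{loc}$. So (a) and the chain rule follow from the case of smooth functions. For $w^+$, take $F(t)=((t^+)^2+\eta^2)^{1/2}$ and let $\eta\to0$. The identity $w=w^+-(-w)^+$ then completes (b). For (c), \eqref{comm} gives $|X(w^\delta)|\le L+o(1)$ uniformly along $\gamma$. Integrate $(w^\delta\circ\gamma)'$ and let $\delta\to0$.
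\end{proof}

If $v\in C^2_X(U)$ and $p>4$, then (b) shows that $|Xv|^{p-2}Xv\in C^1_X(U,\R^m)$ and
\begin{equation}\label{plap}
\Delta_{X,p}v:=\diver_X(|Xv|^{p-2}Xv)=|Xv|^{p-4}\big(|Xv|^2\diver_X(Xv)+(p-2)\Delta_{X,\infty}v\big).
\end{equation}

\subsection{An Embedding Theorem}
We need only the following weak form of the subelliptic Morrey inequality. It is proved in the Appendix; for sharp forms see \cite{Lu}.

\begin{prop}\label{morrey}
There are $q_0\in(1,\infty)$, $\beta\in(0,1)$ and $C>0$ such that each $w\in W^{1,q_0}_{X,0}(\Om)$ has a representative in $C_0(\overline\Om)$ whose Euclidean H\"older norm satisfies
\[
\|w\|_{C^{0,\beta}(\overline\Om)}\le C\|Xw\|_{q_0}.
\]
\end{prop}

If $g\in W^{1,\infty}_X(U)$ and $\zeta\in C_c^\infty(U)$, then $X((\zeta g)^\delta)$ is uniformly bounded by Lemma \ref{fr}, so the functions $(\zeta g)^\delta$ are equicontinuous. Thus $g$ has a continuous representative in $U$. We always choose continuous representatives.

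\subsection{Viscosity Solutions and Absolute Minimizers}
We use the definitions of \cite[Sections 2.5 and 2.6]{CGPV}. A function $u\in C(U)$ is a \emph{viscosity subsolution} of $|Xu|=1$ if $|X\varphi(x_0)|\le1$ whenever $\varphi$ is $C^1_X$ near $x_0\in U$ and $u-\varphi$ has a local maximum at $x_0$. It is a viscosity subsolution of $-\Delta_{X,\infty}u=0$ if $-\Delta_{X,\infty}\varphi(x_0)\le0$ for all such $\varphi$ of class $C^2_X$. For \emph{supersolutions} one uses local minima and reverses the inequalities. A \emph{solution} has both properties. Replacing $\varphi$ by $\varphi\pm|x-x_0|^4$ makes the extremum strict, and changes neither $X\varphi(x_0)$ nor $\Delta_{X,\infty}\varphi(x_0)$.

A function $u\in W^{1,\infty}_X(\Om)$ is an \emph{AMLE} if $\|Xu\|_{L^\infty(V)}\le\|Xv\|_{L^\infty(V)}$ whenever $V\Subset\Om$ is open and $v\in W^{1,\infty}_X(V)\cap C(\overline V)$ equals $u$ on $\partial V$.

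\section{Almost Everywhere and Viscosity Gradient Bounds}\label{sae}

The next statement will be used with $K$ the closed unit ball.

\begin{prop}\label{ae}
Let $K\subset\R^m$ be closed and convex, and let $u\in C(U)\cap W^{1,1}_{X,loc}(U)$ satisfy $Xu\in K$ a.e. If $\varphi$ is $C^1_X$ near $x_0\in U$ and $u-\varphi$ has a local maximum at $x_0$, then $X\varphi(x_0)\in K$.
\end{prop}

\begin{proof}
We may assume that the maximum of $w=u-\varphi$ is strict. Since $w^\delta\to w$ uniformly near $x_0$, the smooth functions $w^\delta$ have local maxima at points $x_\delta\to x_0$. There $X(w^\delta)(x_\delta)=0$, so \eqref{comm} gives
\[
(Xu)^\delta(x_\delta)-(X\varphi)^\delta(x_\delta)\to0.
\]
The first term lies in $K$ by convexity. The second tends to $X\varphi(x_0)$ because $X\varphi$ is continuous.
\end{proof}

\begin{rem}
This also proves \cite[Theorem 3.7]{CGPV}. Let $H$ be continuous and quasiconvex in its last variable, and let $u\in C(U)\cap W^{1,\infty}_{X,loc}(U)$ satisfy $H(x,u,Xu)\le0$ a.e. Suppose that $|Xu|\le M$ near $x_0$, and let $\eta>0$. Almost everywhere in a smaller neighborhood, $Xu$ lies in the closed convex set $K=\{\xi:|\xi|\le M,\ H(x_0,u(x_0),\xi)\le\eta\}$. Applying Proposition \ref{ae} and letting $\eta\to0$ shows that $u$ is a viscosity subsolution of $H=0$.
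\end{rem}

\section{Energy Estimates for the $p$-Poisson Equation}\label{spp}

In this section $f\in L^\infty(\Om)\cap C(\Om)$ may have either sign, $g\in W^{1,\infty}_X(\Om)$, and we are in one of two cases:
\[
f=0\ \text{ and }\ L:=\|Xg\|_\infty,\qquad\text{or}\qquad g=0\ \text{ and }\ L:=1.
\]
We take $p>\max\{4,q_0\}$, so that $u_p$ is continuous in $\Om$.

\subsection{Compactness}

\begin{prop}\label{comp}
Let $p_k\to\infty$. Along a subsequence, $u_{p_k}-g$ converges uniformly on $\overline\Om$, and weakly in $W^{1,q}_{X,0}(\Om)$ for all $q\in(1,\infty)$. If the limit is written as $u_\infty-g$, then $u_\infty-g\in C_0(\overline\Om)$ and $\|Xu_\infty\|_\infty\le L$.
\end{prop}

\begin{proof}
Take $\psi=u_p-g$ in \eqref{weak}. If $f=0$, H\"older's inequality gives $\|Xu_p\|_p\le\|Xg\|_p\le L$. If $g=0$, Proposition \ref{morrey} gives
\[
\|Xu_p\|_p^p\le\|f\|_\infty\|u_p\|_\infty\le C\|f\|_\infty\|Xu_p\|_p,
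\]
with $C$ independent of $p$. In both cases
\begin{equation}\label{bound}
\limsup_{p\to\infty}\|Xu_p\|_q\le\limsup_{p\to\infty}\|Xu_p\|_p\le L\qquad\text{for all }q<\infty.
\end{equation}
By Proposition \ref{morrey} and the Arzel\`a--Ascoli theorem, a subsequence of $u_{p_k}-g$ converges in $C_0(\overline\Om)$. For each $q\in(1,\infty)$, a tail of this subsequence is bounded in the reflexive space $W^{1,q}_{X,0}(\Om)$. Its only possible weak cluster point is the uniform limit, so it converges weakly. Lower semicontinuity and \eqref{bound} give $\|Xu_\infty\|_q\le L$, and we let $q\to\infty$.
\end{proof}

From now on $u_k=u_{p_k}$ denotes this subsequence.

\subsection{A Convexity Inequality}

\begin{lem}\label{key}
Let $v\in C(U)\cap W^{1,p}_{X,loc}(U)$, and suppose that $E=\{x\in U:v>u_p\}\Subset U$. Then
\begin{equation}\label{k1}
\int_Ef\,(v-u_p)\le\frac1p\int_E\big(|Xv|^p-|Xu_p|^p\big).
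\end{equation}
If $v\in C^2_X(U)$, then also
\begin{equation}\label{k2}
\int_Ef\,(v-u_p)\le-\int_E(v-u_p)\,\Delta_{X,p}v.
\end{equation}
\end{lem}

\begin{proof}
By Corollary \ref{calc}, $\psi=\mathbf 1_E(v-u_p)$ is admissible in \eqref{weak}, and $X\psi=\mathbf 1_E(Xv-Xu_p)$. Since $\xi\mapsto|\xi|^p/p$ is convex, a.e.\ on $E$ we have
\[
|Xu_p|^{p-2}\langle Xu_p,X\psi\rangle\le\frac{|Xv|^p-|Xu_p|^p}{p}\le|Xv|^{p-2}\langle Xv,X\psi\rangle.
\]
The left side has integral $\int f\psi$ by \eqref{weak}. If $v\in C^2_X(U)$, the right side has integral $-\int\psi\,\Delta_{X,p}v$ by Corollary \ref{calc}(a).
\end{proof}

\subsection{Passage to the Limit}

\begin{prop}\label{touch}
Suppose that $f\ge0$ near $x_0\in\Om$ and that $u_\infty-\varphi$ has a local minimum at $x_0$.
\begin{itemize}
\item[(i)] If $\varphi$ is $C^1_X$ near $x_0$ and $f(x_0)>0$, then $|X\varphi(x_0)|\ge1$.
\item[(ii)] If $\varphi$ is $C^2_X$ near $x_0$, then $-\Delta_{X,\infty}\varphi(x_0)\ge0$.
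\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\varphi(x_0)=u_\infty(x_0)$ and that the minimum is strict. Let $B$ be any sufficiently small ball centered at $x_0$, so that $f\ge0$ in $B$ and
\[
2\eps:=\min_{\partial B}(u_\infty-\varphi)>0.
\]
The functions $\psi_k=(\varphi+\eps-u_k)^+$ converge uniformly on $\overline B$ to $\psi=(\varphi+\eps-u_\infty)^+$, and $\psi(x_0)=\eps$. For large $k$ we have $\psi_k(x_0)>0$, and $\varphi+\eps<u_k$ on $\partial B$. Hence Lemma \ref{key} applies with $U=B$ and $v=\varphi+\eps$.

(i) If $|X\varphi(x_0)|<1$, choose $B$ so that $|X\varphi|\le1$ on it. Then \eqref{k1} gives the contradiction
\[
0<\int_Bf\psi=\lim_{k\to\infty}\int_Bf\psi_k\le\lim_{k\to\infty}\frac{|B|}{p_k}=0.
\]

(ii) If $\Delta_{X,\infty}\varphi(x_0)>0$, choose $B$ so that $\Delta_{X,\infty}\varphi>0$ on $\overline B$. Then $X\varphi\ne0$ there, and \eqref{plap} shows that $\Delta_{X,p_k}\varphi>0$ on $\overline B$ for large $k$. Now \eqref{k2} gives the contradiction
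\[
0\le\int_Bf\psi_k\le-\int_B\psi_k\,\Delta_{X,p_k}\varphi<0.\qedhere
\]
\end{proof}

\begin{cor}\label{harm}
If $f=0$ in $U$, then $u_\infty$ is a viscosity solution of $-\Delta_{X,\infty}u=0$ in $U$.
\end{cor}

\begin{proof}
Apply Proposition \ref{touch}(ii) to $u_\infty$ and to $-u_\infty$. The latter is the limit of the solutions $-u_k$ with data $(-f,-g)$.
\end{proof}

\section{The Limit in the Homogeneous Problem}\label{shom}

Only the AMLE property needs a further argument. Truncations like the one below are familiar in the study of supremal functionals; see for instance \cite{CDP}.

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{comp} gives the convergence, (1), (2) and (4). The function $u_\infty-g\in C_0(\overline\Om)$ is bounded, and it is $d_\Om$-Lipschitz by Corollary \ref{calc}(c). This gives (3). Statement (5) is Corollary \ref{harm}.

For (6), let $V\Subset\Om$ be open, let $v\in W^{1,\infty}_X(V)\cap C(\overline V)$ equal $u_\infty$ on $\partial V$, and put $M=\|Xv\|_{L^\infty(V)}$. Fix $\eps>0$. As soon as $|u_k-u_\infty|<\eps$ on $\overline V$,
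\[
D:=\{x\in V:v>u_\infty+2\eps\}\subset\{x\in V:v-\eps>u_k\}\Subset V.
\]
So \eqref{k1}, applied to $v-\eps$ with $f=0$, gives
\[
\|\mathbf 1_DXu_k\|_q\le\|\mathbf 1_DXu_k\|_{p_k}\le M\qquad\text{for }1<q\le p_k.
\]
Let $k\to\infty$, then $q\to\infty$, then $\eps\to0$. We obtain $|Xu_\infty|\le M$ a.e.\ on $\{v>u_\infty\}$. Changing signs gives the same bound on $\{v<u_\infty\}$. On $\{v=u_\infty\}$ we have $Xu_\infty=Xv$ a.e., by Corollary \ref{calc}(b).
\end{proof}

\begin{rem}
The metric form of the AMLE property, $\Lip(u_\infty,V)=\Lip(u_\infty,\partial V)$ for $d_\Om$ and $V\Subset\Om$, follows in the usual way. Recall that $d_\Om$ is finite and continuous \cite{NSW}, and that a $\Lambda$-Lipschitz function $v$ for $d_\Om$ satisfies $|Xv|\le\Lambda$ a.e.\ \cite{FSSC,GN}. Take $\Lambda=\Lip(u_\infty,\partial V)$ and $v=\min_{y\in\partial V}(u_\infty(y)+\Lambda d_\Om(\cdot,y))$. By (6), $|Xu_\infty|\le\Lambda$ a.e.\ in $V$. Now consider a sub-unit curve joining two points of $V$. If it stays in $V$, use Corollary \ref{calc}(c). Otherwise cut it at its first and last points on $\partial V$, and use Corollary \ref{calc}(c) on the outer arcs and the definition of $\Lambda$ on the middle one. This gives $\Lip(u_\infty,V)\le\Lambda$. The reverse inequality holds by continuity.
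\end{rem}

\section{The Limit in the Non-Homogeneous Problem}\label{snon}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{comp} gives the convergence, with $u_\infty\in C_0(\overline\Om)$ and $|Xu_\infty|\le1$ a.e. By Corollary \ref{calc}(c), $u_\infty$ is $1$-Lipschitz for $d_\Om$. It is a viscosity subsolution of $|Xu|=1$ in $\Om$ by Proposition \ref{ae}, and a supersolution in $\{f>0\}$ by Proposition \ref{touch}(i). Finally, $f=0$ in the open set $\Om\setminus\overline{\{f>0\}}$, so Corollary \ref{harm} gives the first equation in \eqref{limit}.
\end{proof}

\begin{rem}
We have also obtained the two global inequalities of \cite[Section 6.2]{CGPV}. In all of $\Om$, the limit satisfies $|Xu_\infty|\le1$ and $-\Delta_{X,\infty}u_\infty\ge0$ in the viscosity sense.
\end{rem}

\section{Appendix}

We prove Proposition \ref{morrey}. The method of estimating differences along compositions of flows goes back to H\"ormander \cite{H}. For the approximate exponentials used here, see Nagel, Stein and Wainger \cite{NSW}, and for their use in fractional Sobolev estimates, Morbidelli \cite{M}.

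Call $\pm X_j$ the brackets of length one, and call $[X_j,Z]$ a bracket of length $\ell+1$ if $Z$ has length $\ell$. We use the classical commutator formula (see \cite{NSW}). For each bracket $Z$ of length $\ell$ there is a finite composition $\Phi_Z(\tau)$ of flows $e^{\pm\tau X_j}$ such that, locally in $x$ and for small $\tau$,
\begin{equation}\label{flow}
\Phi_Z(\tau)x=x+\tau^\ell Z(x)+\tau^{\ell+1}R_Z(\tau,x),\qquad R_Z\text{ smooth}.
\end{equation}
It follows by Taylor expansion from the recursive definition
\[
\Phi_{\pm X_j}(\tau)=e^{\pm\tau X_j},\qquad\Phi_{[X_j,Z]}(\tau)=\Phi_Z(\tau)^{-1}\circ e^{-\tau X_j}\circ\Phi_Z(\tau)\circ e^{\tau X_j}.
\]
Put $\Psi_Z(s)=\Phi_Z(s^{1/\ell})$ for $s\ge0$ and $\Psi_Z(s)=\Phi_{-Z}(|s|^{1/\ell})$ for $s<0$. By \eqref{flow},
\[
\Psi_Z(s)x=x+sZ(x)+|s|^{1+1/\ell}R_{\pm Z}(|s|^{1/\ell},x).
\]
This is $C^1$ in $(s,x)$, and its $s$-derivative at $s=0$ is $Z(x)$.

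\begin{proof}[Proof of Proposition \ref{morrey}]
By compactness there is $r$ such that the brackets of length at most $r$ span $\R^n$ at each point of $\overline\Om$. We take $q=q_0=(n+1)r$ and $\beta=1/q$. By density we may assume that $w\in C^\infty_c(\Om)$, and we extend $w$ by zero. The constants below do not depend on $w$.

Fix $x_0\in\overline\Om$ and brackets $Z_1,\dots,Z_n$ of length at most $r$ that are independent at $x_0$. The map
\[
F(t,x)=\Psi_{Z_1}(t_1)\circ\dots\circ\Psi_{Z_n}(t_n)\,x
\]
is $C^1$, satisfies $F(0,x)=x$, and has $D_tF(0,x_0)$ invertible. Apply the inverse function theorem to $(t,x)\mapsto(F(t,x),x)$. We obtain small balls $A\subset B_1(0)$ centered at $0$ and $B$ centered at $x_0$ such that, for $x\in B$, the map $F(\cdot,x)$ is bi-Lipschitz on $A$, uniformly in $x$, and its image contains $B$.

For fixed $t\in A$, the flows that make up $F(t,\cdot)$ join $x$ to $F(t,x)$ by a path $s\mapsto\gamma_s(x)$. Its duration is independent of $x$ and at most $C|t|^{1/r}$, and $|\partial_s(w(\gamma_s(x)))|\le|Xw|(\gamma_s(x))$. Since $A$ is small, each $\gamma_s$ is a diffeomorphism of $B$ onto its image, with Jacobian at least $1/2$. Minkowski's inequality therefore gives
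\[
\|w(F(t,\cdot))-w\|_{L^q(B)}\le C|t|^{1/r}\|Xw\|_q.
\]
Substituting $y=F(t,x)$, and noting that $|t|\le C|y-x|$, we get for all $h>0$
\begin{equation}\label{double}
\iint_{\{x,y\in B,\ |x-y|\le3h\}}|w(y)-w(x)|^q\,dy\,dx\le C\|Xw\|_q^q\int_{|t|\le Ch}|t|^{n+1}dt\le Ch^{2n+1}\|Xw\|_q^q.
\end{equation}

Let $a(x,h)$ be the mean of $w$ over $B_h(x)$. Suppose that $|x-y|\le h$, that $h/2\le h'\le h$, and that $B_h(x)\cup B_{h'}(y)\subset B$. Then Jensen's inequality and \eqref{double} give
\[
|a(x,h)-a(y,h')|\le Ch^{1/q}\|Xw\|_q.
\]
Summing over the radii $2^{-i}h$ gives the same bound, with a larger constant, for $|a(x,h)-w(x)|$. Taking $h=|x-y|$, we conclude that
\begin{equation}\label{hold}
|w(x)-w(y)|\le C|x-y|^{1/q}\|Xw\|_q
\end{equation}
for $x,y$ in the ball concentric with $B$ and of one third its radius.

Finitely many of these smaller balls cover $\overline\Om$, and $w=0$ outside $\Om$. Hence \eqref{hold} holds for all $x,y\in\R^n$ closer than some fixed distance. Subdividing segments extends it to all $x,y\in\overline\Om$. Choosing $y\in\partial\Om$ bounds $\sup|w|$.
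\end{proof}

\end{document}
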